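\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\uu}{\mathfrak u}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Eigenfunctions on sets in general position]{Restriction of Laplace--Beltrami eigenfunctions to sets in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be any Borel set of positive Hausdorff dimension in a compact Riemannian $n$-manifold, or in one of its submanifolds. We find the optimal $L^p$ growth exponent of eigenfunctions restricted to almost every $C^1$ image of $E$, for all $n\ge2$ and all $2\le p\le\infty$. It depends on $E$ only through its dimension, and on the sphere no set of that dimension has a smaller exponent. The same exponent governs the random Cantor sets of Eswarathasan and Pramanik, for which it was known only for large $p$.

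Above dimension $n-1$ the $L^2$ bounds are uniform, and equidistribution passes from the manifold to the set. On the torus the threshold drops to $n-2$. This threshold is sharp, and above it all eigenfunctions obey uniform upper and lower bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent How large can a high-frequency eigenfunction be on a thin set? For a fractal set, dimension alone does not decide the answer: the set may line up with a geodesic, or with the peaks of an interference pattern. We show that both effects are destroyed by an arbitrarily small $C^1$ perturbation, and we compute the growth that remains.

Throughout, $(M,g)$ is a smooth compact connected manifold without boundary, of dimension $n\ge2$, and $P=\sqrt{-\Delta_g}$. For an integer $\lambda\ge0$ let $\Pi_\lambda=\mathbf 1_{[\lambda,\lambda+1)}(P)$, and let $V_\lambda$ be its range. Every eigenfunction lies in some $V_\lambda$. We fix a smooth submanifold $\Sigma\subseteq M$ of dimension $1\le d\le n$ and a smooth embedding $\uu:\R^d\to\Sigma$. Measures on $\R^d$ are identified with their images under $\uu$. We call $\Sigma$ \emph{curved} if it is a hypersurface with definite second fundamental form.

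\subsection{Literature review}
The smooth theory is due to Sogge; Burq, G\'erard and Tzvetkov; Hu; and Tataru.

\begin{theorem}[\cite{So88,BGT,Hu,Ta,HT}]\label{smooth}
On compact subsets of $\Sigma$, for $f\in V_\lambda$, $\lambda\ge2$ and $2\le p\le\infty$,
\[
\|f\|_{L^p(\Sigma)}\lesssim\lambda^{\delta_p}\|f\|_2,\qquad
\delta_p=\max\Big\{\frac{n-1}4-\frac{d-1}{2p},\ \frac{n-1}2-\frac dp\Big\},
\]
with an extra factor $(\log\lambda)^{1/2}$ if $(d,p)=(n-2,2)$. If $\Sigma$ is curved, then $\|f\|_{L^2(\Sigma)}\lesssim\lambda^{1/6}\|f\|_2$.
\end{theorem}

Eswarathasan and Pramanik \cite{EP} began the study of arbitrary sets. For a measure with
\begin{equation}\label{frostman}
\mu(B(x,r))\lesssim r^\alpha\qquad\text{for all }x\text{ and }r,
\end{equation}
they obtained the exponent $\max\{\frac{n-1}4,\frac{n-1}2-\frac\alpha p\}$, up to a logarithm. They showed that it is sharp for $p\ge p_*=4\alpha/(n-1)$, almost surely for a family of random Cantor sets. The range $p<p_*$ was left open, also for those sets. They expected better bounds on tori and on curved submanifolds, and they asked about equidistribution of the whole sequence of toral eigenfunctions on their sets.

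For $n=2$, Gao, Miao and Xi \cite{GMX} found the worst exponent allowed by \eqref{frostman}. For $n\ge3$ the Euclidean model of the case $p=2$ is Mattila's problem on spherical averages, in which arithmetic examples intervene; see \cite{DZ,LR,Du}.

On $\T^n=\R^n/\Z^n$, Bourgain and Rudnick \cite{BR} proved uniform upper and lower $L^2$ bounds on analytic hypersurfaces of nonzero curvature for $n=2,3$, and conjectured them for all $n$. See \cite{De,HZ,ZZ} for later work and for higher codimension. Hezari and Rivi\`ere \cite{HR} proved equidistribution along a subsequence of density one, for measures of Fourier dimension above $n-2$. Burq, Germain, Sorella and Zhu \cite{BGSZ} showed that a uniform upper bound forces dimension at least $n-2$, and asked whether \eqref{frostman} with $\alpha>n-2$ is sufficient. Their pointwise Fourier criterion requires decay of order beyond $n-2$, which no singular measure has when $n\ge4$.

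\subsection{Main results}
For $0<\alpha\le d$ put
\begin{align}
\theta_p&=\max\Big\{\frac{n-1}4-\frac{d-1}{2p},\ \frac{n-1}2-\frac\alpha p\Big\},\label{theta}\\
\theta_p^{\,c}&=\max\Big\{\frac{n-1}3-\frac{n+\alpha-2}{3p},\ \frac{n-1}2-\frac\alpha p\Big\}.\label{thetac}
\end{align}

\subsubsection{Arbitrary Borel sets in general position}
The \emph{growth exponent} of a set $\Gamma\subseteq M$ is
\[
\gamma_p(\Gamma)=\inf_\nu\ \limsup_{\lambda\to\infty}\frac{\log\|\Pi_\lambda\|_{L^2(M)\to L^p(\nu)}}{\log\lambda},
\]
where $\nu$ runs over probability measures with compact support in $\Gamma$.

Fix a smooth $\psi\ge0$ supported in $(-1,1)^d$ with $\sum_{j\in\Z^d}\psi(y-j)=1$. Let $\xi_{k,j}\in\R^d$ be independent random vectors with a common smooth, compactly supported density. Given any $\Phi_0\in C^1([0,1]^d,\R^d)$ and any $\varepsilon_0>0$, set
\begin{equation}\label{Phi}
\Phi(y)=\Phi_0(y)+\varepsilon_0\sum_{k\ge1}k^{-2}2^{-k}\sum_{j\in\Z^d}\xi_{k,j}\,\psi(2^ky-j).
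\end{equation}
Then $\|\Phi-\Phi_0\|_{C^1}\lesssim\varepsilon_0$. If $\Phi_0$ is the identity and $\varepsilon_0$ is small, $\Phi$ is a $C^1$ diffeomorphism onto its image.

\begin{theorem}\label{main}
Let $E\subseteq[0,1]^d$ be a Borel set of Hausdorff dimension $\alpha>0$, and let $\Gamma=\uu(\Phi(E))$. Almost surely the following hold for all $2\le p\le\infty$.
\begin{enumerate}[(a)]
\item $\gamma_p(\Gamma)\le\theta_p$. Equality holds if $M=\mathbb S^n$ and either $\Sigma$ is totally geodesic (which includes $\Sigma=M$) or $d\le n-2$.
\item If $\Sigma$ is curved, $\gamma_p(\Gamma)\le\theta_p^{\,c}$. Equality holds if $M=\mathbb S^n$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}[1.]
\item We have $\theta_p=\max\{\delta_p,\frac{n-1}2-\frac\alpha p\}$. Thus a generic set costs nothing beyond the submanifold that contains it, until concentration at a point takes over. This happens at $p=p_*-\frac{2(d-1)}{n-1}$. For $\Sigma=M$ and $\alpha\le n-1$, the exponent $\frac{n-1}2-\frac\alpha p$ is valid for every $p\ge2$.
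\item Since $\Phi_0$ is arbitrary, the conclusion holds for almost every $C^1$ map in the sense of prevalence \cite{HSY}.
\item The class $C^1$ cannot be replaced by $C^2$. Take $\Sigma=M=\mathbb S^n$, $p=2$, and let $E$ be a piece of a hyperplane. Its generic $C^1$ image has exponent $0$. The argument in Section \ref{sec-sharp} shows that every $C^2$ hypersurface has exponent at least $1/6$.
\item We do not determine the worst exponent under \eqref{frostman} for $n\ge3$.
\end{enumerate}

\subsubsection{Estimates for random measures}
By a \emph{random measure of order $\alpha$} we mean one of the following.
\begin{enumerate}[(I)]
\item The image $\nu=\Phi_*\mu$ of any probability measure $\mu$ on $[0,1]^d$ that obeys \eqref{frostman}.
\item The random Cantor measure of \cite[Theorem 1.7]{EP} with parameter $\epsilon\in[0,1)$, conditioned on non-extinction. Here $\alpha=d(1-\epsilon)$ if $\epsilon>0$, and $\alpha<d$ is arbitrary if $\epsilon=0$.
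\end{enumerate}

\begin{theorem}\label{upper}
Let $\nu$ be a random measure of order $\alpha$. There is a constant $C$ such that, almost surely,
\[
\|f\|_{L^p(\nu)}\lesssim(\log\lambda)^C\lambda^{\theta_p}\|f\|_2\qquad(f\in V_\lambda,\ \lambda\ge2,\ 2\le p\le\infty),
\]
with a random implicit constant. If $\Sigma$ is curved, $\theta_p$ may be replaced by $\theta_p^{\,c}$.
\end{theorem}

\subsubsection{Sharpness}
The matching lower bounds hold for every set, with no density hypothesis on the measure.

\begin{theorem}\label{lower}
Let $M=\mathbb S^n$, and let $\Gamma\subseteq\Sigma$ be nonempty with $\dim_{\mathbb H}\Gamma\le\alpha$. If $\Sigma$ is totally geodesic or $d\le n-2$, then $\gamma_p(\Gamma)\ge\theta_p$. If $\Sigma$ is any hypersurface, then $\gamma_p(\Gamma)\ge\theta_p^{\,c}$.
\end{theorem}

Together, Theorems \ref{upper} and \ref{lower} give the optimal exponent for the Cantor sets of \cite{EP} in the whole range of $p$.

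\subsubsection{Uniform bounds and equidistribution}
Here $\Sigma=M$. We say that $\nu$ \emph{inherits equidistribution} if the following holds: whenever normalized eigenfunctions satisfy $|\varphi_j|^2dV_g\to dV_g/\mathrm{vol}(M)$ weakly, we also have $|\varphi_j|^2d\nu\to d\nu/\mathrm{vol}(M)$ weakly.

\begin{theorem}\label{uniform}
Let $\nu$ be of type (I) and order $\alpha>n-1$. Almost surely $\|\varphi\|_{L^2(\nu)}\lesssim\|\varphi\|_2$ for all eigenfunctions $\varphi$, and $\nu$ inherits equidistribution.
\end{theorem}

\begin{theorem}\label{torus}
Let $M=\T^n$, let $\uu:\R^n\to\T^n$ be the quotient map, and let $\nu$ be a random measure of order $\alpha$, of either type.
\begin{enumerate}[(a)]
\item If $\alpha>n-2$, then almost surely $\nu$ inherits equidistribution, and there are $c,C>0$ such that all eigenfunctions obey
\[
c\|\varphi\|_2\le\|\varphi\|_{L^2(\nu)}\le C\|\varphi\|_2 .
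\]
\item If $\alpha\le n-2$, then almost surely every eigenfunction of frequency $\lambda\ge1$ obeys
\[
\|\varphi\|_{L^p(\nu)}\lesssim_\eta\lambda^{\frac{n-2}2-\frac\alpha p+\eta}\|\varphi\|_2\qquad(2\le p\le\infty,\ \eta>0).
\]
No probability measure whose support has dimension $\alpha$ admits a smaller exponent.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}[1.]
\item By Theorem \ref{uniform} and \cite{Li}, the full sequence of Hecke--Maass forms on a compact congruence surface equidistributes on generic sets of dimension greater than one.
\item Theorem \ref{torus}(a) answers the equidistribution question of \cite{EP} for $\Sigma=\T^n$. It also shows that the necessary dimension $n-2$ of \cite{BGSZ} is the true threshold. Their question about \eqref{frostman} thus has a positive answer in general position. Without genericity the answer is negative; see Section \ref{sec-example}.
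\item Applied to surface measure, Theorem \ref{torus} gives the bounds conjectured in \cite{BR} and \cite{HZ} for almost every $C^1$ perturbation of a submanifold, in every dimension and codimension.
\end{enumerate}

\subsection{Overview of the proof}
We do not estimate oscillatory integrals on the fractal itself. There are three steps.
\begin{enumerate}[1.]
\item Both types of measure are limits of martingales $\nu_k$ of bounded densities, whose increments are sums of independent local pieces. For type (I) this holds whatever the structure of $\mu$. Each piece defines a positive matrix on $V_\lambda$, and its norm is controlled by a smooth restriction estimate on a small ball. Matrix concentration then gives sharp $L^2(\nu)$ estimates on balls of every radius.
\item A large values argument turns these local $L^2$ estimates into sharp $L^p$ estimates.
\item Matrix concentration loses a factor $\log\dim V_\lambda$. To remove it, we show that at spatial scale $r$ all eigenfunctions are controlled by $r^{-O(1)}$ matrices of size $r^{-O(1)}$, whatever their frequency.
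\end{enumerate}

The martingale framework goes back to Kahane, and our form of it is modelled on Shmerkin and Suomala \cite{SS}, who treat scalar quantities. Sampling of quadratic forms by matrix concentration is due to Rudelson \cite{Ru}. Weighted extension estimates for single-scale random weights were studied by Mulherkar \cite{Mu}. Ekstr\"om \cite{Ek} used random maps of low regularity to produce Fourier decay. Step 2 is the Hal\'asz--Montgomery method. The toral lower bound uses the cluster induction of Connes \cite{Co}, as in \cite{BGSZ}.

\subsection{Layout of the paper}
Sections \ref{sec-micro} and \ref{sec-mart} contain the analytic and probabilistic tools. Theorem \ref{upper} is proved in Section \ref{sec-upper}, and Theorems \ref{lower} and \ref{main} in Section \ref{sec-sharp}. Sections \ref{sec-unif} and \ref{sec-torus} prove Theorems \ref{uniform} and \ref{torus}. The letter $C$ denotes constants that may change from line to line.

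\section{Microlocal tools}\label{sec-micro}
\subsection{The smoothed projector}
Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[0,1]$ and with $\widehat\chi$ supported near $0$. Let $K_\lambda$ be the kernel of $\chi(P-\lambda)$. We use two standard facts; see \cite[Chapter 5]{So} and \cite[Section 6]{BGT}. First,
\begin{equation}\label{kernel}
|K_\lambda(x,y)|\lesssim\lambda^{n-1}\big(1+\lambda d_g(x,y)\big)^{-\frac{n-1}2}.
\end{equation}
Second, for $\lambda^{-1}\le d_g(x,y)\le c$,
\begin{equation}\label{param}
K_\lambda=\sum_\pm(\lambda/d_g)^{\frac{n-1}2}a_\pm\,e^{\pm i\lambda d_g}+O(1),\qquad|\partial_{x,y}^\gamma a_\pm|\lesssim_\gamma d_g^{-|\gamma|}.
\end{equation}
In particular $\dim V_\lambda\lesssim\lambda^{n-1}$, and $\|f\|_\infty\lesssim\lambda^{\frac{n-1}2}\|f\|_2$ on $V_\lambda$.

\subsection{Restriction to small balls}
The next lemma is a local form of the argument in \cite[Section 6]{BGT}.

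\begin{lemma}\label{local}
Let $B$ be a ball of radius $r$ in a fixed compact subset of $\R^d$, and let $f\in V_\lambda$, $\lambda\ge2$. Then $\int_B|f\circ\uu|^2dx\lesssim\kappa(r)\|f\|_2^2$, where
\[
\kappa(r)=\begin{cases}
\lambda^{n-1}r^d,&r\le1/\lambda,\\
\lambda^{n-1-d}(\lambda r)^{\frac{d+2-n}2},&r>1/\lambda,\ d\ge n-1,\\
\lambda^{n-1-d}\log\lambda,&r>1/\lambda,\ d\le n-2.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first case follows from the sup norm bound. By a covering argument we may assume that $r$ is small. Since $\Pi_\lambda\le\chi(P-\lambda)$, it suffices to bound the operator on $L^2(B)$ with kernel $K_\lambda(\uu(x),\uu(y))$. The part $|x-y|\lesssim1/\lambda$ has norm $O(\lambda^{n-1-d})$. The error in \eqref{param} has norm $O(r^d)$.

Split the rest smoothly into pieces $|x-y|\sim\ell$, with $\ell$ dyadic and $1/\lambda\lesssim\ell\lesssim r$. Localize each piece to balls of radius about $\ell$, and rescale by $x=x_0+\ell u$, $y=x_0+\ell v$. As $\ell\to0$, the phase $\ell^{-1}d_g$ converges smoothly on $|u-v|\sim1$ to $|D\uu(x_0)(u-v)|_g$. The mixed Hessian of this limit has rank $d-1$. H\"ormander's $L^2$ theorem for nondegenerate phases \cite[Theorem 2.1.1]{So}, applied in $d-1$ of the variables, gains a factor $(\lambda\ell)^{-(d-1)/2}$. The piece therefore has norm
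\[
\lesssim(\lambda/\ell)^{\frac{n-1}2}\,\ell^d\,(\lambda\ell)^{-\frac{d-1}2}=\lambda^{n-1-d}(\lambda\ell)^{\frac{d+2-n}2}.
\]
Summing in $\ell$ gives the lemma.
\end{proof}

\subsection{Averages along geodesics}
\begin{lemma}\label{egorov}
There is an $N$ such that, for every $W\in C^\infty(M)$ and every normalized eigenfunction $\varphi$ of frequency $\lambda\ge1$,
\[
\Big|\int W|\varphi|^2dV_g\Big|\lesssim\sup_\gamma\Big|\int_0^1W(\gamma(t))\,dt\Big|+\lambda^{-1/2}\|W\|_{C^N},
\]
where $\gamma$ runs over unit speed geodesics.
\end{lemma}

\begin{proof}
Let $h=1/\lambda$, and take $\rho\in C_c^\infty(0,\infty)$ with $\rho(1)=1$. The integral equals $\langle T\varphi,\varphi\rangle$, where
\[
T=\int_0^1e^{itP}\,W\rho(hP)\,e^{-itP}dt .
\]
By Egorov's theorem, $T=\mathrm{Op}_h(a)+O(h)$ on $L^2$, where $a(x,\xi)$ is $\rho(|\xi|_g)$ times the average of $W$ over the unit geodesic segment issuing from $(x,\xi)$. Moreover $\|\mathrm{Op}_h(a)\|\lesssim\sup|a|+O(h^{1/2})$. Both error terms involve finitely many derivatives of $W$. See \cite[Chapters 5, 14, 15]{Zw}.
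\end{proof}

\section{Random measures as martingales}\label{sec-mart}
\subsection{The common structure}
\begin{lemma}\label{mart}
Let $\nu$ be a random measure of order $\alpha$. There are scales $r_0=1$, $r_{k+1}\le r_k/2$, a filtration $(\mathcal F_k)$, and $\mathcal F_k$-measurable bounded functions $\nu_k\ge0$ supported in a fixed compact set, with $\nu_0$ deterministic, such that:
\begin{enumerate}[(M1)]
\item $\E[\nu_k\mid\mathcal F_{k-1}]=\nu_{k-1}$, and almost surely $\nu_k\,dx\to\nu$ weakly.
\item For $k\ge1$, $\nu_k$ is a finite sum of functions $\nu_k^Q$ with
\[0\le\nu_k^Q\lesssim k^Cr_k^{\alpha-d}\,\mathbf 1_{B_Q},\]
where $B_Q$ is a ball of radius $O(r_k)$.
\item The indices $Q$ fall into $2^d$ classes, and within each class the $\nu_k^Q$ are independent given $\mathcal F_{k-1}$.
\end{enumerate}
In type (II) these statements refer to the law before conditioning, and $\nu$ is first multiplied by a random constant that is almost surely positive and finite on non-extinction. In type (I) we also have $\|\nu_k\|_{C^N}\lesssim_Nr_k^{-C_N}$ for every $N$.
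\end{lemma}

\begin{proof}
\emph{Type (I).} Let $r_k=2^{-k}$, and let $\mathcal F_k$ be generated by the $\xi_{l,j}$ with $l\le k$. Let $\Phi_k$ be the $k$-th partial sum of \eqref{Phi}. These maps are uniformly Lipschitz.

For fixed $y$, the tail $\Phi(y)-\Phi_k(y)$ is independent of $\mathcal F_k$ and has size $O(r_k)$. At least one of the numbers $\psi(2^{k+1}y-j)$ is at least $2^{-d}$. So the tail is a sum of independent vectors, one of which is $a\,\xi_{k+1,j}$ with $a\gtrsim(k+1)^{-2}r_k$. It therefore has a density $p_{k,y}$ with
\[
\|\partial^\gamma p_{k,y}\|_\infty\lesssim\big((k+1)^2/r_k\big)^{d+|\gamma|}.
\]
For each half-open dyadic cube $Q$ of side $r_k$, define
\[
\nu_k^Q(x)=\int_Qp_{k,y}\big(x-\Phi_k(y)\big)\,d\mu(y),\qquad\nu_k=\sum_Q\nu_k^Q .
\]
Then $\nu_k\,dx=\E[\nu\mid\mathcal F_k]$. Since $\Phi_k\to\Phi$ uniformly and $p_{k,y}$ is supported in a ball of radius $O(r_k)$, (M1) follows. The bound $\mu(Q)\lesssim r_k^\alpha$ gives (M2), and the derivative bounds are clear.

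Given $\mathcal F_{k-1}$, the function $\nu_k^Q$ depends only on those $\xi_{k,j}$ for which $j$ is a vertex of $2^kQ$. Sorting the cubes by the parity of their coordinates gives (M3).

\emph{Type (II).} In \cite[Section 8]{EP} the set $E_k$ is a union of cubes of side $r_k=N^{-k(k+1)/2}$, where $N$ is a large integer. Each such cube inside $E_{k-1}$ is kept independently with probability $p_k$. Here $p_k=N^{-kd\epsilon}$ if $\epsilon>0$, and $p_k$ is a constant if $\epsilon=0$. Put
\[
\nu_k=(p_1\cdots p_k)^{-1}\mathbf 1_{E_k},\qquad\nu_k^Q=\mathbf 1_Q\,\nu_k .
\]
This is a nonnegative martingale, so it converges weakly almost surely. Properties (M2) and (M3) are immediate, since $(p_1\cdots p_k)^{-1}\lesssim r_k^{\alpha-d}$. The measure of \cite{EP} is the limit of the normalized measures $\nu_k/\int\nu_k$. By \cite[Lemma 8.2]{EP}, $\lim\int\nu_k$ is almost surely positive on non-extinction.
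\end{proof}

Note that (M1)--(M3) persist when $\nu_k$ is multiplied by a fixed smooth nonnegative function.

\subsection{Matrix concentration}
A \emph{positive map} of size $D$ is a map $A(W)=\int W\,d\mathbf m$, where $\mathbf m$ is a deterministic measure with values in the positive semidefinite $D\times D$ matrices.

\begin{lemma}\label{step}
Let $A$ be a positive map of size $D$, and suppose that $\|A(\nu_k^Q)\|\le b$ always holds, for every $Q$. For $t>0$, outside an event of probability $2^{d+1}De^{-t}$,
\begin{equation}\label{incr}
\|A(\nu_k-\nu_{k-1})\|\le2^d\Big(\sqrt{2bt\,\|A(\nu_{k-1})\|}+bt\Big),
\end{equation}
and hence
\begin{equation}\label{root}
\|A(\nu_k)\|^{1/2}\le\|A(\nu_{k-1})\|^{1/2}+2^d\sqrt{bt}.
\end{equation}
\end{lemma}

\begin{proof}
We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tr}. It says that if $Y_i$ are independent centred Hermitian $D\times D$ matrices with $\|Y_i\|\le b$ and $\|\sum\E Y_i^2\|\le v$, then
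\[
\mathbb P\Big(\big\|\textstyle\sum Y_i\big\|>\sqrt{2vt}+bt\Big)\le2De^{-t}.
\]
Condition on $\mathcal F_{k-1}$, and set $Y_Q=A(\nu_k^Q)-\E A(\nu_k^Q)$. This is a difference of positive matrices of norm at most $b$, so $\|Y_Q\|\le b$. Also
\[
\sum_Q\E Y_Q^2\le\sum_Q\E\big[A(\nu_k^Q)^2\big]\le b\sum_Q\E A(\nu_k^Q)=b\,A(\nu_{k-1}).
\]
Applying the inequality to each class in (M3) gives \eqref{incr}. Squaring the right side of \eqref{root} shows that \eqref{incr} implies \eqref{root}.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec-upper}
Let $\omega=2/3$ if $\Sigma$ is curved, and $\omega=1$ otherwise. Put
\[
\beta=\max\Big\{0,\ \alpha-\frac{n+d-2}2\Big\},\qquad
G(\lambda,\ell)=\lambda^{n-1-\alpha}\min\{1+\lambda\ell,\ \lambda^\omega\}^\beta .
\]
In this section $X\lessapprox Y$ means $X\lesssim(\log\lambda)^CY$.

\subsection{A local $L^2$ estimate}
\begin{proposition}\label{L2}
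Almost surely, for all $\lambda\ge2$, all $f\in V_\lambda$ and all cubes $B\subset\R^d$ of side $\ell\le1$,
\[
\int_B|f|^2d\nu\lessapprox G(\lambda,\ell)\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
It is enough to treat dyadic cubes with $\ell\ge1/\lambda$ in a fixed compact set. For each $\lambda$ there are $O(\lambda^d)$ of them. Take a continuous $\chi_B$ with $\mathbf 1_B\le\chi_B\le\mathbf 1_{2B}$. Let $A(W)$ be the quadratic form
\[
f\mapsto\int\chi_B\,|f\circ\uu|^2\,W\,dx\qquad\text{on }V_\lambda .
\]

By Lemma \ref{local}, for $1/\lambda\le\rho\le\ell$,
\begin{equation}\label{scales}
\rho^{\alpha-d}\kappa(\rho)\lessapprox\lambda^{n-1-\alpha}(\lambda\rho)^\beta .
\end{equation}
If $\Sigma$ is curved, Theorem \ref{smooth} lets us replace $\kappa(\rho)$ by $\min\{\kappa(\rho),\lambda^{1/3}\}$. The left side of \eqref{scales} is then nonincreasing for $\rho\ge\lambda^{-1/3}$. In either case it is $\lessapprox G(\lambda,\ell)$.

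Let $k_0\lesssim\log\lambda$ be the first index with $r_{k_0}<1/\lambda$. We use (M2), with $\rho=\min\{r_k,\ell\}$ when $k<k_0$, and with the first case of Lemma \ref{local} when $k\ge k_0$. This gives $\|A(\nu_k^Q)\|\le b_k$, where
\[
b_k\lessapprox G(\lambda,\ell)\quad(k<k_0),\qquad
b_k\lesssim k^C2^{-\alpha(k-k_0)}\lambda^{n-1-\alpha}\quad(k\ge k_0).
\]
Likewise $\|A(\nu_0)\|\lessapprox G(\lambda,\ell)$.

Apply Lemma \ref{step} with $t_k=k+C\log\lambda$. For large $C$, the probabilities of the exceptional events, summed over $k$ and $B$, are $O(\lambda^{-2})$. By the Borel--Cantelli lemma, almost surely \eqref{root} holds for all large $\lambda$, all $B$ and all $k$. Summing \eqref{root} and using weak convergence, we get
\[
\|A(\nu)\|^{1/2}\le\|A(\nu_0)\|^{1/2}+2^d\sum_{k\ge1}\sqrt{b_kt_k}\lessapprox G(\lambda,\ell)^{1/2}.
\]
The finitely many remaining $\lambda$ are absorbed in the constant.
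\end{proof}

\subsection{Large values}
Fix an outcome for which Proposition \ref{L2} holds. Let $f\in V_\lambda$ with $\|f\|_2=1$. For $1\le H\lesssim\lambda^{(n-1)/2}$ let $S=\{|f|>H\}$, and define $\ell\ge1/\lambda$ by
\[
(\lambda\ell)^{\frac{n-1}2}=C_1\lambda^{n-1}H^{-2},
\]
where $C_1$ is a large constant. We claim that
\begin{equation}\label{large}
H^2\nu(S)\lessapprox G(\lambda,\ell).
\end{equation}
If $\ell\ge1$, this follows from Proposition \ref{L2} and Chebyshev's inequality.

Suppose $\ell<1$. Let $u=\mathbf 1_Sf/|f|$, and split $u=\sum_Bu_B$ along a grid of cubes of side $\ell$. Since $H\nu(S)\le|\int f\bar u\,d\nu|\le\|\Pi_\lambda(u\nu)\|_2$, we have
\[
H^2\nu(S)^2\le\sum_{B,B'}\big\langle\chi(P-\lambda)(u_B\nu),\,u_{B'}\nu\big\rangle .
\]
By \eqref{kernel}, the non-adjacent pairs contribute at most
\[C\lambda^{n-1}(\lambda\ell)^{-\frac{n-1}2}\nu(S)^2\le\tfrac12H^2\nu(S)^2\]
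if $C_1$ is large. Since $\chi\ge0$, the Cauchy--Schwarz inequality bounds the adjacent pairs by a constant times the diagonal ones. By the dual form of Proposition \ref{L2}, a diagonal term is at most
\[
C_N\sum_{j\ge0}(1+|j-\lambda|)^{-N}\|\Pi_j(u_B\nu)\|_2^2\lessapprox G(\lambda,\ell)\,\nu(S\cap B).
\]
Here we used $G(j,\ell)\lesssim(1+|j-\lambda|)^CG(\lambda,\ell)$ for $j\ge2$; the terms $j=0,1$ are negligible. Summing in $B$ proves \eqref{large}.

It follows that
\[
H^p\nu(S)\lessapprox H^{p-2}\lambda^{n-1-\alpha}\min\Big\{\big(\lambda^{n-1}H^{-2}\big)^{\frac2{n-1}},\ \lambda^\omega\Big\}^\beta .
\]
Let $H_0=\lambda^{\frac{n-1}2-\frac{\omega(n-1)}4}$. The right side is nondecreasing for $H\le H_0$, and it is a pure power of $H$ for $H\ge H_0$. It is therefore controlled by its values at $H=\lambda^{(n-1)/2}$ and at $H=H_0$.

The first value is $\lambda^{p(n-1)/2-\alpha}$, and if $\beta=0$ it is the maximum. If $\beta>0$, the second value is $H_0^{p-2}\lambda^{n-1-\alpha+\omega\beta}$, which equals
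\[
\lambda^{\frac{p(n-1)}4-\frac{d-1}2}\quad(\omega=1),\qquad
\lambda^{\frac{p(n-1)}3-\frac{n+\alpha-2}3}\quad(\omega=\tfrac23).
\]
These are the exponents in \eqref{theta} and \eqref{thetac}, multiplied by $p$. The set $\{|f|\le1\}$ contributes $O(1)$, which is acceptable because $\theta_p,\theta_p^{\,c}\ge0$. Summing over dyadic $H$ proves Theorem \ref{upper} for finite $p$. The case $p=\infty$ is the sup norm bound. \qed

\section{Sharpness: proof of Theorems \ref{lower} and \ref{main}}\label{sec-sharp}
We use one family of harmonics, which ranges from point concentration to concentration along a great circle.

\begin{lemma}\label{tube}
Let $x_0,v_0\in\mathbb S^n$ be orthogonal, let $k\ge2$ be an integer, and let $1/k\le\ell\le1$. Put
\[
T=\big\{ax_0+bv_0+z\in\mathbb S^n:\ |b|\le\ell,\ z\perp x_0,v_0,\ |z|\le(\ell/k)^{1/2}\big\}.
\]
There is a normalized spherical harmonic of degree $k$ whose modulus on $T$ is $\gtrsim(k/\ell)^{(n-1)/4}$.
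\end{lemma}

\begin{proof}
Let $\vartheta=c(k\ell)^{-1/2}$ with $c$ small. Let $U$ be the cap of radius $\vartheta$ about $v_0$ in the unit sphere of $x_0^\perp$. The function
\[
f(x)=\int_U(x\cdot x_0+i\,x\cdot v)^k\,dv
\]
is a spherical harmonic of degree $k$. For $x\in T$ and $v\in U$,
\[
x\cdot v=b+O(\ell\vartheta^2+|z|\vartheta)=b+O(c/k),\qquad|a+ib|^2\ge1-1/k .
\]
So the integrand is $(a+ib)^k(1+O(c))$, and $|f|\gtrsim\vartheta^{n-1}$ on $T$.

The integrands for $v$ and $v'$ are highest weight harmonics. Their inner product is $c_k\big(\frac{1+v\cdot v'}2\big)^k$, with $c_k\sim k^{-(n-1)/2}$. Hence $\|f\|_2^2\lesssim k^{-(n-1)}\vartheta^{n-1}$, and $|f|/\|f\|_2\gtrsim(k\vartheta)^{(n-1)/2}$ on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\nu$ be a probability measure with compact support in $\Gamma$, and let $\alpha'>\alpha$. By the mass distribution principle \cite{Ma}, there are balls $B$ of arbitrarily small radius $r$, centred in $\operatorname{supp}\nu$, with $\nu(B)\gtrsim r^{\alpha'}$. Lemma \ref{tube} provides harmonics whose $L^p(\nu)$ norm is $\gtrsim(k/\ell)^{(n-1)/4}\nu(T)^{1/p}$. We make three choices.

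(i) Take $k\sim1/r$ and $\ell=1/k$, with $T\supseteq B$. This gives the exponent $\frac{n-1}2-\frac{\alpha'}p$. If $d\le n-2$, the second entry in \eqref{theta} is the larger one for all $p\ge2$, so nothing more is needed.

(ii) Suppose $\Sigma$ is totally geodesic, and take $\ell=1$. A great $d$-sphere is covered by $O(k^{(d-1)/2})$ sets $T$, so one of them has $\nu(T)\gtrsim k^{-(d-1)/2}$. This gives $\frac{n-1}4-\frac{d-1}{2p}$.

(iii) Suppose $\Sigma$ is a hypersurface; here $C^2$ regularity suffices. Take $\ell=k^{-1/3}\sim Cr$, so that $(\ell/k)^{1/2}=\ell^2$. For large $C$, the set $\Sigma\cap B$ lies within $\ell^2/2$ of a great $(n-1)$-sphere. It is therefore covered by $O(\ell^{-(n-2)})$ sets $T$, and one of them has $\nu(T)\gtrsim\ell^{\alpha'+n-2}$. This gives $\frac{n-1}3-\frac{n+\alpha'-2}{3p}$.

Letting $\alpha'$ decrease to $\alpha$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
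For each rational $\alpha'\in(0,\alpha)$, Frostman's lemma \cite[Theorem 8.8]{Ma} gives a probability measure with compact support in $E$ that obeys \eqref{frostman} with exponent $\alpha'$. Apply Theorem \ref{upper} to these countably many measures and let $\alpha'\to\alpha$. This proves the upper bounds. Since $\Phi$ is Lipschitz, $\dim_{\mathbb H}\Gamma\le\alpha$, and the equalities follow from Theorem \ref{lower}.
\end{proof}

\section{Uniform bounds: proof of Theorem \ref{uniform}}\label{sec-unif}
\subsection{A criterion}
From now on $d=n$. Let $\mathcal S$ be a family of positive measures, and put
\[
\|W\|_*=\sup_{s\in\mathcal S}\Big|\int W\,ds\Big|,\qquad W_k=\nu_k-\nu_{k-1}.
\]

\begin{proposition}\label{criterion}
Assume the following.
\begin{enumerate}[(a)]
\item For some $\sigma>n-\alpha$, balls $B$ of radius $r\le1$ obey $\|\mathbf 1_B\|_*\lesssim r^\sigma$.
\item For each large $k$ there is a deterministic family $\mathcal A_k$ of at most $r_k^{-C}$ positive maps, of size at most $r_k^{-C}$, such that $\|A(W)\|\le\|W\|_*$ for all $A\in\mathcal A_k$ and all $W$, and
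\[
\|W_k\|_*\lesssim\max_{A\in\mathcal A_k}\|A(W_k)\|+r_k .
\]
\end{enumerate}
Then $\sum_k\|W_k\|_*<\infty$ almost surely.
\end{proposition}

\begin{proof}
By (a) and (M2), Lemma \ref{step} applies to each $A\in\mathcal A_k$ with $b\lesssim k^Cr_k^{\alpha-n+\sigma}$. Take $t=C'\log(1/r_k)$ with $C'$ large. Then the exceptional probabilities are summable over $A$ and $k$. So there is $c>0$ such that, almost surely, for all large $k$,
\[
\|W_k\|_*\le Cr_k^c\big(1+\|\nu_{k-1}\|_*\big).
\]
Hence $1+\|\nu_k\|_*\le(1+Cr_k^c)(1+\|\nu_{k-1}\|_*)$. Since $r_k\le2^{-k}$, the numbers $\|\nu_k\|_*$ stay bounded, and the series converges.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}
Regard $\nu_k$ as a smooth density on $M$ with respect to $dV_g$. Let $\mathcal S$ consist of the measures $|\varphi|^2dV_g$ for normalized eigenfunctions $\varphi$, together with arc length on geodesic segments of length one. Condition (a) holds with $\sigma=1$. This is clear for geodesics, and for eigenfunctions it is Lemma \ref{local}.

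Let $\mathcal A_k$ consist of two kinds of maps, with $C$ large:
\begin{itemize}
\item the quadratic forms $\int W|\varphi|^2dV_g$ on the eigenspaces of frequency at most $r_k^{-C}$;
\item the integrals of $W$ over an $r_k^C$-net of unit geodesic segments.
\end{itemize}
Recall that $\|W_k\|_{C^N}\lesssim r_k^{-C_N}$. So the net controls all geodesic averages of $W_k$ up to an error $O(r_k)$. By Lemma \ref{egorov}, these averages control all eigenfunctions of frequency above $r_k^{-C}$, up to another error $O(r_k)$. Thus (b) holds.

Apply Proposition \ref{criterion} to $\phi\nu_k$, for $\phi$ in a countable set of smooth nonnegative functions that contains $1$ and has dense span in $C(M)$. By weak convergence we obtain, almost surely and for each such $\phi$,
\begin{equation}\label{approx}
\sup_{\varphi}\Big|\int\phi|\varphi|^2d\nu-\int\phi|\varphi|^2\nu_k\,dV_g\Big|\longrightarrow0\qquad(k\to\infty),
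\end{equation}
where the supremum is over normalized eigenfunctions. Taking $\phi=1$ gives the uniform bound, since each $\nu_k$ is bounded.

If $(\varphi_j)$ equidistributes, then $\int\phi|\varphi_j|^2\nu_k\,dV_g\to\int\phi\,\nu_k\,dV_g/\mathrm{vol}(M)$ for each $k$. By \eqref{approx} we may interchange the limits in $j$ and $k$. The uniform bound extends the conclusion to all continuous $\phi$. \qed

\section{The torus: proof of Theorem \ref{torus}}\label{sec-torus}
Call a finite set $Z\subset\Z^n$ \emph{spherical} if it lies on a sphere of any centre and radius. Let $\mathcal S$ consist of the measures $|\varphi|^2dx$, where $\|\varphi\|_2=1$ and $\varphi$ has spherical spectrum. We write $\|\cdot\|_*$ also for the corresponding seminorm of a measure.

\subsection{Two elementary estimates}
For every $\eta>0$,
\begin{equation}\label{ball}
\|\mathbf 1_B\|_*\lesssim_\eta r^{2-\eta}\qquad\text{for balls $B$ of radius $r\le1$.}
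\end{equation}
To see this, consider first a circle through three points of $\Z^2\cap[-R,R]^2$. It has an equation
\[(2ax+b)^2+(2ay+c)^2=m\]
with integers $a\ne0$, $b$, $c$, $m$ of size $R^{O(1)}$. By the divisor bound it has $O(R^\eta)$ integer points. Slicing by coordinate planes, we find that a spherical set has $O(R^{n-2+\eta})$ points in any ball of radius $R$. Now majorize $\mathbf 1_B$ by a trigonometric polynomial of degree $O(1/r)$ with coefficients $O(r^n)$. Schur's test gives \eqref{ball}.

Next, a line meets a sphere at most twice. By Plancherel's theorem in the other variables,
\begin{equation}\label{slab}
\|\mathbf 1_{\{|x_i-a|\le t\}}\|_*\le4t .
\end{equation}

\subsection{The upper bound and equidistribution in part (a)}
We verify the hypotheses of Proposition \ref{criterion}. Condition (a) is \eqref{ball}.

In both types, $\nu_k$ is a sum of $r_k^{-C}$ terms $u\mathbf 1_Q$, where $Q$ is an axis-parallel cube or all of $\T^n$, and $\|u\|_{C^1}\lesssim r_k^{-C}$. By \eqref{slab},
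\[\|\nu_k-\nu_k(\cdot-y)\|_*\lesssim r_k^{-C}|y|.\]
Let $J_R\ge0$ be a product of Jackson kernels, with spectrum in $[-R,R]^n$, integral one, and $\int|y|J_R\lesssim1/R$. Then
\begin{equation}\label{jackson}
\|\nu_k-\nu_k*J_R\|_*\lesssim r_k^{-C}/R .
\end{equation}
Choose an integer $R\sim r_k^{-C-1}$, so that $\|W_k-W_k*J_R\|_*\lesssim r_k$.

Let $\mathcal A_k$ consist of the maps
\[A_Z(W)=\big(\widehat W(\xi-\xi')\big)_{\xi,\xi'\in Z},\]
where $Z$ is the intersection of a sphere with $\Z^n\cap[0,2R]^n$. There are only $R^{O(1)}$ such sets. Indeed, choose a maximal affinely independent subset of $Z$, which has at most $n+1$ points. Then $Z$ consists of all lattice points of the cube that lie on the circumsphere of this subset inside its affine span.

Translating $W$ conjugates $A_Z(W)$ by a unitary matrix, so $\|A_Z(W*J_R)\|\le\|A_Z(W)\|$. Split the spectrum of $\varphi$ along a grid of cubes of side $R$. Only neighbouring cubes interact in $\int(W_k*J_R)|\varphi|^2$. Each pair of neighbours lies in a lattice translate of $[0,2R]^n$, and translating $Z$ does not change $A_Z$. Hence
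\[
\|W_k*J_R\|_*\le3^n\max_{A\in\mathcal A_k}\|A(W_k)\|,
\]
and (b) holds.

By Proposition \ref{criterion} and \eqref{jackson}, almost surely
\begin{equation}\label{limit}
\text{$\nu$ is a limit of trigonometric polynomials in $\|\cdot\|_*$.}
\end{equation}
The same argument applies to $\phi\nu$, for any fixed smooth $\phi\ge0$. The upper bound and the equidistribution statement now follow as in Section \ref{sec-unif}.

\subsection{The lower bound in part (a)}
We need two lemmas. The second is the cluster lemma of Connes \cite{Co}, in the form that we use.

\begin{lemma}\label{unique}
Almost surely, no nonzero trigonometric polynomial vanishes $\nu$-almost everywhere.
\end{lemma}

\begin{proof}
Fix a set $Z\subset\Z^n$ with $D$ elements; there are countably many choices. We have
\[
\det A_Z(\nu)=\frac1{D!}\int|\Delta|^2d\nu^{\otimes D},\qquad
\Delta(x_1,\dots,x_D)=\det\big(e^{2\pi i\xi\cdot x_j}\big)_{\xi\in Z,\ j\le D}.
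\]
The zero set $N$ of $\Delta$ is Lebesgue-null. Since $\nu\neq0$, it suffices to show that $\nu^{\otimes D}(N)=0$ almost surely.

In type (I), let $y_1,\dots,y_D$ be distinct. For large $k$ they see disjoint sets of the variables $\xi_{k,j}$. So $(\Phi(y_1),\dots,\Phi(y_D))$ has an absolutely continuous law. Since $\mu$ has no atoms, Fubini's theorem gives $\E\,\nu^{\otimes D}(N)=0$.

In type (II), consider a product of $D$ distinct open cubes of generation $k$. By independence and Fatou's lemma, $\E[\nu^{\otimes D}\mid\mathcal F_k]\le\nu_k^{\otimes D}$ on this product. So almost surely $N$ has no mass there. It remains to see that these products, over all $k$, carry $\nu^{\otimes D}$. The faces of the cubes are $\nu$-null, because $\E\nu$ is at most Lebesgue measure. Also $\nu$ has no atoms, because the upper bound in part (a) holds while $\sup_\varphi|\varphi(x)|/\|\varphi\|_2=\infty$ at every point $x$.
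\end{proof}

Call a set \emph{$R$-connected} if any two of its points are joined within the set by steps of length at most $R$.

\begin{lemma}\label{cluster}
For all $R$ and $j$ there is an $R_j$ with the following property. If a spherical set $Z$ of affine dimension $j$ has an $R$-connected subset of affine dimension $j$, then $\operatorname{diam}Z\le R_j$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. By induction, the $R$-connected subsets of $Z$ of dimension less than $j$ have at most $L=L(R,j,n)$ points. So $Z$ has an $R$-connected subset of dimension $j$ with at most $L+1$ points. Up to translation there are finitely many such sets. Each determines, inside its affine span, the sphere that contains $Z$.
\end{proof}

Fix an outcome for which \eqref{limit} and Lemma \ref{unique} hold. Let $c_j$ be the infimum of $\int|\varphi|^2d\nu$ over normalized $\varphi$ whose spectrum is spherical and has affine dimension at most $j$. Then $c_0=\nu(\T^n)>0$. We show that $c_{j-1}>0$ implies $c_j>0$.

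Choose a trigonometric polynomial $W$ with $\|\nu-W\|_*\le c_{j-1}/4$, and let its spectrum lie in $B(0,R)$. Let $\varphi$ be normalized, with spherical spectrum $Z$ of dimension $j$.

Suppose first that $\operatorname{diam}Z\le R_j$. Up to translation of the spectrum, $\varphi$ then belongs to a fixed finite-dimensional space. Lemma \ref{unique} gives a positive lower bound on that space.

Otherwise, write $\varphi=\sum_i\varphi_i$ according to the $R$-connected components of $Z$. By Lemma \ref{cluster}, each component has dimension less than $j$. Different components do not interact through $W$. Therefore
\begin{align*}
\int|\varphi|^2d\nu&\ge\sum_i\int W|\varphi_i|^2dx-\frac{c_{j-1}}4\\
&\ge\sum_i\frac{3c_{j-1}}4\|\varphi_i\|_2^2-\frac{c_{j-1}}4=\frac{c_{j-1}}2 .
\end{align*}
Hence $c_j>0$. By induction $c_n>0$, which completes part (a).

\subsection{Proof of part (b)}
Let $A(W)$ be the form $\int W|\varphi|^2$ on the eigenspace of frequency $\lambda$. This space has dimension $O(\lambda^{n-2+\eta})$, so $\|\varphi\|_\infty^2\lesssim\lambda^{n-2+\eta}\|\varphi\|_2^2$. Use \eqref{ball} when $r_k\ge1/\lambda$, and the sup norm bound otherwise. Since $\alpha\le n-2$, (M2) gives
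\[
\|A(\nu_k^Q)\|\lesssim k^C\lambda^{n-2-\alpha+\eta}\min\{1,(\lambda r_k)^\alpha\}.
\]
There are $O(\Lambda^2)$ frequencies below $\Lambda$. So Lemma \ref{step} with $t=k+C\log(2+\lambda)$ applies as in Proposition \ref{L2}, and gives $\|A(\nu)\|\lesssim\lambda^{n-2-\alpha+2\eta}$ almost surely. This is the case $p=2$. Interpolation with the sup norm bound gives the other cases.

For sharpness, let $\nu$ be a probability measure whose support has dimension $\alpha$, and let $\alpha'>\alpha$. There are arbitrarily small balls with $\nu(B(x_0,r))\ge r^{\alpha'}$. By the pigeonhole principle, some sphere centred at $0$, of radius between $c/2r$ and $c/r$, has $\gtrsim r^{2-n}$ lattice points. Let $\varphi=\sum_\xi e^{2\pi i\xi\cdot(x-x_0)}$, summed over these points. For small $c$ there is no cancellation on $B(x_0,r)$, so
\[\|\varphi\|_{L^p(\nu)}\gtrsim r^{-\frac{n-2}2+\frac{\alpha'}p}\|\varphi\|_2 .\]
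Since $\lambda\sim1/r$, the exponent cannot be lowered. \qed

\subsection{Genericity cannot be dropped}\label{sec-example}
The following is a lattice example of the kind used in \cite{LR}. Choose $m_j$ so that the number $D_j$ of points $\xi\in\Z^n$ with $|\xi|^2=m_j$ tends to infinity. Choose integers $N_j\ge100\sqrt{nm_j}$ and $M_j\ge(N_1\cdots N_j)^j$, with $M_jN_j$ dividing $M_{j+1}$. Let $\mu$ be the natural uniform measure on
\[
E=\big\{x\in\T^n:\ M_jx\in[0,1/N_j]^n+\Z^n\ \text{ for all }j\big\}.
\]
For $1/M_{j+1}\le r\le1/M_j$ we have
\[\mu(B(x,r))\lesssim(N_1\cdots N_j)^nr^n\le r^{n-n/j}.\]
So \eqref{frostman} holds for every $\alpha<n$. However, the normalized eigenfunctions
\[
\varphi_j(x)=D_j^{-1/2}\sum_{|\xi|^2=m_j}e^{2\pi iM_j\xi\cdot x}
\]
satisfy $|\varphi_j|^2\ge D_j/2$ on $E$. Thus the uniform upper bound fails for $\mu$, although by Theorem \ref{torus} both bounds hold for almost every $C^1$ image of $\mu$.

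\end{document}
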